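\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{corollary}[main]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[equation]{Condition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\Capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\cB}{\mathcal B}
\newcommand{\sB}{\mathsf B}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A Wiener test in double divergence form]{A Wiener test for elliptic equations in double divergence form beyond the Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the regular boundary points of elliptic operators in double divergence form whose leading coefficients need not have Dini mean oscillation. The coefficients belong to VMO, and on balls meeting the boundary their oscillation may exceed a Dini function by a form-bounded term. For $d\ge3$ this admits leading coefficients in $W^{1,d}$ and drifts in $L^d$. A boundary point is regular if and only if the Wiener integral diverges and the logarithm of a positive solution varies slowly in comparison with that integral. The second condition is automatic in the Dini case, so the theorem of Dong, Kim, and Kim follows. For $d\ge3$ we also show that the test is neither sufficient nor necessary for general continuous coefficients.
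\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded open set, and let
\[
L^*u=\dv^2(\bA u)-\dv(\bb u)+cu
\]
be the formal adjoint of $Lv=\tr(\bA D^2v)+\bb\cdot Dv+cv$. For $c=0$, the equation $L^*u=0$ is the stationary Fokker--Planck--Kolmogorov equation. Our subject is the Dirichlet problem
\begin{equation}\label{DP}
L^*u=0\quad\text{in }\Omega,\qquad u=f\quad\text{on }\partial\Omega,
\end{equation}
with continuous data $f$.

Dong, Kim, and Kim \cite{DKK} proved that $L^*$ and the Laplacian have the same regular boundary points when $\bA$ has Dini mean oscillation, $\bb\in L^{p_0}$, $c\in L^{p_0/2}$ for some $p_0>d$, and $c\le0$. Their argument uses a continuous positive solution $W$ in place of the constant $1$. Without the Dini condition, or at the endpoint $\bb\in L^d$, a positive solution may tend to zero or infinity at a boundary point.

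We show that \eqref{DP} can remain well posed in this situation, and for a large class of coefficients we determine exactly when. Besides the divergence of the Wiener integral, one more condition is needed: over any range of small radii on which that integral gains a bounded amount, the logarithm of the mean of $W$ must change by $o(1)$.

Here is an example in $\mathbb R^3$. Near the origin, let
\[
\bA=I+\epsilon(|x|)\frac{x\otimes x}{|x|^2},\qquad
\Omega^c=\{x_3\ge0,\ |x'|\le x_3e^{-|\log x_3|^{a}}\},
\]
where $\epsilon(r)=|\log r|^{-\beta}$, $0<a\le1$, $\beta>0$, and there are no lower-order terms. Then
\[
W=\frac1{1+\epsilon}\exp\Big(2\int_{|x|}^{1/2}\frac{\epsilon}{1+\epsilon}\frac{dt}t\Big),
\qquad \Capa(\overline B_r\setminus\Omega)\simeq r|\log r|^{-a}.
\]
The tip of the spine is regular for the Laplacian. By Theorem \ref{T1}, it is regular for $L^*$ if and only if $\beta>a$. The result of \cite{DKK} covers $\beta>1$.

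Wiener's criterion was extended to divergence form equations by Littman, Stampacchia, and Weinberger \cite{LSW}. Mourgoglou \cite{Mo} obtained a Wiener-type criterion with lower-order terms under Kato--Dini assumptions. For non-divergence form equations, Miller \cite{Mi} showed that continuity of the coefficients does not preserve the regular points, and Bauman \cite{Ba2} found a test in terms of an operator-dependent capacity. Equivalence with the Laplacian under Dini mean oscillation is proved in \cite{DKKa,DKKb}; see \cite{JKL} for parabolic equations.

For double divergence form equations, the study of \eqref{DP} goes back to Sj\"ogren \cite{Sj}. Maz'ya and McOwen \cite{MM} described the behavior of solutions at a point where the Dini condition fails. To our knowledge, no criterion for \eqref{DP} in general domains was available beyond the setting of \cite{DKK}.

Our starting point is the theory of the quotients $u/W$, due to Bauman \cite{Ba1}, Fabes, Garofalo, Mar\'in-Malave, and Salsa \cite{FGMS}, and Escauriaza \cite{E94,E00}. Without lower-order terms, the estimates in Section \ref{S3} are essentially theirs; we give proofs because of the critical drift. The capacitary condition on the coefficients comes from Maz'ya's work on form-bounded potentials \cite{Ma}. The main new step is Lemma \ref{Lexc}. It absorbs the set where $W$ deviates from its mean into a potential of small mass, and it yields both directions of the test.

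Section \ref{S2} contains the statements. Section \ref{S3} develops the interior theory and the Green function bounds, and Section \ref{S4} constructs the potentials. The test is proved in Section \ref{S5}, for all $d\ge2$ at once. The counterexamples are in Section \ref{S6}.

\section{Main Results}\label{S2}

Fix $R_0$ with $\overline\Omega\subset\cB':=B_{R_0}(0)$, and put $\cB=B_{4R_0}(0)$. If $d=2$, we dilate so that $8R_0\le e^{-2}$. Let $\Gamma(x)=|x|^{2-d}$ for $d\ge3$ and $\Gamma(x)=\log(1/|x|)$ for $d=2$, and let $\Capa$ be the capacity associated with $\Gamma$. We write $u_B=\fint_Bu$ and $W(B)=\int_BW$.

\begin{condition}\label{C1}
The matrix $\bA$ is symmetric, bounded, uniformly elliptic, and in $\mathrm{VMO}(\mathbb R^d)$. Moreover, $\bb\in L^d$, $c\in L^q$ for some $q>d/2$, and $c\le0$.
\end{condition}

A \emph{solution} is a distributional solution of $L^*u=0$ that belongs to $L^p_{\rm loc}$ for every $p<\infty$. We shall see that there is a solution $W>0$ a.e.\ in $\cB$, and that $u/W$ is continuous for every solution $u$. We fix one such $W$; the statements below do not depend on the choice.

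Call $F\ge0$ \emph{admissible} if
\[
\sup\Big\{\frac{1}{\Capa O}\int_OF^2:\ O\subset\cB\text{ open},\ \operatorname{diam}O\le r\Big\}\to0\qquad(r\to0).
\]

\begin{condition}\label{C2}
There are an exponent $p\in(1,d]$, a function $\omega\ge0$ with $\int_0^1\omega(t)\,dt/t<\infty$, and an admissible $F$ such that
\[
\omega_p(B):=\Big(\fint_B\big(|\bA-\bA_B|+r|\bb|\big)^p\Big)^{1/p}\le\omega(r)+r\fint_BF
\]
for every ball $B$ of small radius $r$ whose closure meets $\partial\Omega$. The exponent $p=1$ is also allowed if $W$ and $1/W$ are locally bounded.
\end{condition}

The hypotheses of \cite{DKK} imply both conditions with $p=1$ and $F=0$, since $W$ is then continuous and positive. The separate clause for $p=1$ is needed for this inclusion, because the $L^1$ and $L^p$ Dini conditions differ \cite{DKL}.

For $d\ge3$, the Fefferman--Phong inequality \cite{Fe} shows that $F$ is admissible if
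\begin{equation}\label{FP}
\sup_x\,r^{s-d}\int_{B_r(x)}F^s\to0\quad(r\to0)\qquad\text{for some }s\in(2,d].
\end{equation}
Hence Condition \ref{C2} holds for every $\bb\in L^d$ whenever $\bA$ is the sum of a Dini continuous matrix and a matrix $\bA_1$ such that $|D\bA_1|$ satisfies \eqref{FP}. Indeed, take $p=d/(d-1)$ and $F=C|D\bA_1|+C(M|\bb|^p)^{1/p}$, where $M$ is the maximal operator, and use the Sobolev--Poincar\'e inequality. This includes $\bA_1\in W^{1,d}$, and also $|D\bA_1|\le o(1)/|x-x_0|$.

Solutions need not be locally bounded, so boundary values are taken in the mean. For $x\in\Omega$ put
\[
d_x=\dist(x,\partial\Omega),\qquad w(x)=W_{B_{d_x}(x)}.
\]
We say that $u$ \emph{attains the value $a$ at} $x_0\in\partial\Omega$ if $\fint_{B_{d_x/2}(x)}|u-a|\to0$ as $x\to x_0$. For a solution this is equivalent to $wu/W\to a$ (Lemma \ref{Lquot}). It is therefore ordinary convergence whenever $W/w\to1$, as in \cite{DKK} and in the example above.

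The quotients $u/W$ are called \emph{normalized solutions}. They form a Brelot harmonic space containing the constants, and we call its superharmonic functions \emph{normalized supersolutions}.

\begin{definition}
For $f\in C(\partial\Omega)$, an \emph{upper function} is a normalized supersolution $H$ in $\Omega$ with $\liminf_{x\to z}w(x)H(x)\ge f(z)$ for all $z\in\partial\Omega$. Let $\overline H_f$ be the infimum of the upper functions, and let $\underline H_f=-\overline H_{-f}$. A point $x_0\in\partial\Omega$ is \emph{regular} if, for every $f$, the Perron solutions $W\overline H_f$ and $W\underline H_f$ attain the value $f(x_0)$ at $x_0$.
\end{definition}

Under the hypotheses of \cite{DKK} this agrees with the definition given there. Denote the Wiener integral by
\[
\tau(z;s,r)=\int_s^r\frac{\Capa(\overline B_t(z)\setminus\Omega)}{t^{d-1}}\,dt .
\]

\begin{main}\label{T1}
Let $d\ge2$ and assume Conditions \ref{C1} and \ref{C2}. A point $x_0\in\partial\Omega$ is regular for $L^*$ if and only if both of the following hold.
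\begin{enumerate}
\item[(i)] $\tau(x_0;0,R_0)=\infty$; that is, $x_0$ is regular for the Laplacian.
\item[(ii)] For every $\eps>0$ there is $\rho>0$ such that
\[
\Big|\log\frac{W_{B_s(z)}}{W_{B_r(z)}}\Big|\le\eps\big(1+\tau(z;s,r)\big)
\]
for all $z\in\partial\Omega\cap B_\rho(x_0)$ and $0<s<r<\rho$.
\end{enumerate}
\end{main}

By Lemma \ref{Linc}, (ii) holds if the same bound is satisfied by the explicit quantity $\int_s^r\omega_p(B_t(z))\,dt/t$.

\begin{main}\label{T2}
Under the same assumptions, \eqref{DP} has at most one solution. It has a solution for every $f\in C(\partial\Omega)$ if and only if {\rm(i)} and {\rm(ii)} hold at every boundary point.
\end{main}

The first corollary contains both main theorems of \cite{DKK}. It requires the Dini condition only on balls that meet the boundary.

\begin{corollary}\label{Cor1}
If Conditions \ref{C1} and \ref{C2} hold with $F=0$, then $L^*$ and the Laplacian have the same regular points.
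\end{corollary}

At the critical exponent, Wiener's condition is replaced by a capacity density condition.

\begin{corollary}\label{Cor2}
For $d\ge3$, the following are equivalent.
\begin{enumerate}
\item[(a)] Problem \eqref{DP} is solvable for all $f$ and all operators satisfying Condition \ref{C1} with $\bA\in W^{1,d}_{\rm loc}$.
\item[(b)] It is solvable for all $f$ and all operators $\Delta u-\dv(\bb u)$ with $\bb\in L^d$.
\item[(c)] There is $\kappa>0$ such that $\Capa(\overline B_r(z)\setminus\Omega)\ge\kappa r^{d-2}$ for all $z\in\partial\Omega$ and $r\le1$.
\end{enumerate}
\end{corollary}

One would like to drop Condition \ref{C2}, at least for continuous coefficients. The last theorem shows that this is impossible in both directions, and that the threshold $2$ in \eqref{FP} cannot be lowered.

\begin{main}\label{T3}
Let $d\ge3$ and $1<s<2$. Let $\omega$ be increasing and concave, with $\omega(0+)=0$ and $\int_0^1\omega(t)\,dt/t=\infty$. For each assertion below, there are a ball $B$, a compact set $E\subset B$, and a uniformly elliptic matrix $\bA$ with
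\begin{equation}\label{mod}
|\bA(x)-\bA(y)|\le C\omega(|x-y|),\qquad \int_{B_r(x)}|D\bA|^s\le C\omega(r)^sr^{d-s}\quad(r\le1),
\end{equation}
such that the assertion holds for $\Omega=B\setminus E$ and $L^*u=\dv^2(\bA u)$.
\begin{enumerate}
\item[(a)] Conditions {\rm(i)} and {\rm(ii)} hold at every boundary point, but \eqref{DP} has no solution for some $f$.
\item[(b)] The set $E$ is nonempty and has zero capacity, but \eqref{DP} has a unique solution in $C(\overline\Omega)$ for every $f$.
\end{enumerate}
\end{main}

We do not treat the endpoint $c\in L^{d/2}$, the borderline $s=2$ in \eqref{FP}, or sharpness in the plane.

\section{Preliminary}\label{S3}

Only Condition \ref{C1} is used in this section. The letters $C$ and $\kappa$ denote large and small positive constants.

\subsection{Reduction to $c=0$}

We use the following theorem of Krylov \cite{Kr}. Suppose that $c=0$, $1<s<d$, and $B$ is a ball. For each $\phi\in L^s(B)$ there is a unique $v=G_B\phi\in W^{2,s}(B)\cap W^{1,s}_0(B)$ with $Lv=-\phi$, and $\|v\|_{W^{2,s}}\le C\|\phi\|_{L^s}$. The constant is uniform under mollification of the coefficients and under rescaling of small balls to unit size.

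If $L_n$ denotes the mollified operator, it follows that $G^n_B\phi\to G_B\phi$ in $W^{2,s}$, and uniformly when $s>d/2$. Thus the maximum principles and the Harnack inequality for operators with $L^d$ drift \cite{Sa} apply to these functions. The constants in Lemmas \ref{Lkey}--\ref{Lquot} are also uniform in $n$.

Now let $c\le0$. We may assume $q<d$. Solve $L_n\zeta_n=0$ in $\cB$ with boundary value $1$, and let $G^n$ refer to $L_n-c_n$ in $\cB$. Then $0<\zeta_n\le1$, and $\zeta_n=1+G^n(c_n\zeta_n)$ is bounded in $W^{2,q}$. Since $(L_n-c_n)\log\zeta_n\le|c_n|$, we have $\log\zeta_n\ge-G^n|c_n|\ge-C$. In the limit we obtain $\zeta\in W^{2,q}(\cB)$ with $L\zeta=0$ and $\kappa\le\zeta\le1$.

The operator $L_1v=\zeta^{-1}L(\zeta v)$ has no zeroth-order term. Its drift is $\bb+2\bA D\zeta/\zeta$, and $D\zeta\in L^{q^*}$ with $q^*=dq/(d-q)>d$. Moreover, $L^*u=0$ if and only if $L_1^*(\zeta u)=0$. As $\zeta$ is continuous and positive, this substitution preserves all hypotheses and conclusions. \emph{From now on $c=0$.}

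The formula
\begin{equation}\label{W}
\int_\cB W\phi=-\int_{\partial\cB}\partial_{\rm n}(G_\cB\phi)\,dS
\end{equation}
defines a nonzero positive functional, bounded on every $L^s$ with $s>1$. It vanishes on $L(C_c^\infty(\cB))$, so it gives a solution $W\ge0$, $W\not\equiv0$. Below, $W$ is any solution in $\cB$ with these two properties.

\subsection{Normalized solutions}

\begin{lemma}\label{Lkey}
Let $B_r=B_r(x)\Subset\cB$, and let $\phi\ge0$ be bounded, nonzero, and supported in $\overline B_{r/4}$. Put $v=G_{B_r}\phi$ and $m=\min_{\partial B_{r/2}}v$. Then $v\le Cm$ in $B_r\setminus B_{r/3}$. There is $k\ge0$ with $\fint_{B_r}k\ge\kappa$ and $\fint_{B_r}k^2\le C$ such that every solution $u$ near $\overline B_r$ satisfies
\begin{equation}\label{key}
\int u\phi=m\,r^{d-2}\fint_{B_r}uk .
\end{equation}
\end{lemma}

\begin{proof}
Take $r=1$. The Harnack inequality and the maximum principle give $v\le Cm$ outside $B_{1/3}$ and $v\ge m>0$ in $B_{1/2}$. The local $W^{2,s}$ estimate, with $s$ close to $d$, gives $\|Dv\|_{L^4(B_1\setminus B_{1/2})}\le Cm$.

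Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,\frac13]$ and $\Phi'=1$ on $[\frac23,\infty)$. Then $\Phi(v/m)$ is a compactly supported $W^{2,s}$ function, and
\[
L\big(m\Phi(v/m)\big)=-\phi+mk_0,\qquad k_0=m^{-2}\Phi''(v/m)\,\bA Dv\cdot Dv .
\]
Testing the equation of $u$ gives \eqref{key} with $k=|B_1|k_0$. The function $k_0$ vanishes in $B_{1/2}$, so it is bounded in $L^2$. Finally, $\int_0^{v/m}\sqrt{\Phi''}$ vanishes on $\partial B_1$ and equals a fixed positive constant in $B_{1/2}$. Poincar\'e's inequality therefore gives $\int k_0\ge\kappa$.
\end{proof}

For $r=1$ we have $m\le C\|v\|_{L^1}\le C\|\phi\|_{L^s}$ for every $s>1$. By duality, \eqref{key} bounds $\|u\|_{L^p(B_{1/4})}$ by $\|u\|_{L^2(B_1)}$. The usual covering and interpolation argument then gives
\begin{equation}\label{RH}
\Big(\fint_{B_r}|u|^p\Big)^{1/p}\le C_p\fint_{B_{2r}}|u|,\qquad p<\infty .
\end{equation}

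\begin{lemma}\label{Lflat}
Given $\eps>0$ and $p<\infty$, there are $N$ and $r_\eps$ such that every solution $u\ge0$ in $B_{Nr}(x)\subset\cB$, $r\le r_\eps$, satisfies
\[
\Big(\fint_{B_r(x)}|u-u_{B_r(x)}|^p\Big)^{1/p}\le\eps\,u_{B_r(x)} .
\]
\end{lemma}

\begin{proof}
We first prove doubling on small balls. Rescale to $B_1$ and let $\eta=(1-|y|^2)_+$. For a large fixed $l$,
\[
\tr(\bA D^2\eta^l)\ge\eta^{l-2}-C1_{B_{1/4}} .
\]
Applying \eqref{RH} on Whitney balls of $B_1$ gives
\[
\int u|\bb|\eta^{l-1}\le C\|\bb\|_{L^d(B_1)}\int u\eta^{l-2}.
\]
The norm of $\bb$ is small, so testing with $\eta^l$ gives $\int_{B_{1/2}}u\le C\int_{B_{1/4}}u$.

If the lemma fails, take counterexamples with $N_n\to\infty$ and $N_nr_n\to0$. Rescale them so that $r_n=1$ and $(u_n)_{B_1}=1$. By doubling and \eqref{RH}, they are bounded in every $L^p_{\rm loc}(\mathbb R^d)$. Along a subsequence, the matrices converge in every $L^p_{\rm loc}$ to a constant matrix $\bar\bA$, and the drifts tend to zero in $L^d_{\rm loc}$. Thus $\dv^2(\bar\bA u_n)=\dv^2f_n+\dv g_n$, where $f_n,g_n\to0$ in $L^s_{\rm loc}$ for $1<s<d$.

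By the Calder\'on--Zygmund estimates and interpolation, a subsequence converges in every $L^p_{\rm loc}$ to a nonnegative entire solution of $\dv^2(\bar\bA u)=0$. Liouville's theorem gives $u\equiv1$, a contradiction.
\end{proof}

\begin{lemma}\label{Lquot}
The following hold for small balls centered in a compact subset of $\cB$.
\begin{enumerate}
\item[(a)] In Lemma \ref{Lkey}, $v\simeq r^2\,W(B_r)^{-1}\int W\phi$ on $\partial B_{r/2}$. Also, $W>0$ a.e.
\item[(b)] Normalized solutions are continuous, nonnegative ones satisfy the Harnack inequality, and
\begin{equation}\label{sup}
\sup_{B_{r/4}}|u/W|\le C\,W_{B_r}^{-1}\fint_{B_{2r}}|u| .
\end{equation}
A solution $u$ in $\Omega$ attains the value $a$ at $x_0$ if and only if $wu/W\to a$ at $x_0$.
\end{enumerate}
Moreover, in every ball $B\Subset\cB$, continuous boundary data are attained continuously by a unique normalized solution.
\end{lemma}

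\begin{proof}
Doubling and connectedness show that $W(B_r)>0$ for all balls. By Lemma \ref{Lflat}, $\fint Wk\simeq W_{B_r}$. This proves the first part of (a). In particular $\int W\phi>0$ for every $\phi$ as in Lemma \ref{Lkey}, so $W>0$ a.e.

Now compare \eqref{key} for $u$ and for $W$, with $\phi$ arbitrary. Using \eqref{RH}, we obtain \eqref{sup}. If $u\ge0$ in $B_{Nr}$, the same comparison and Lemma \ref{Lflat} give $u/W\simeq u_{B_r}/W_{B_r}$ a.e.\ in $B_{r/4}$. This is the Harnack inequality, and it implies H\"older continuity.

If $u$ attains the value $a$, apply \eqref{sup} to $u-aW/w(x)$ with $r=d_x/4$, and use Lemma \ref{Lflat}. This gives $wu/W\to a$. The converse follows directly from Lemma \ref{Lflat}.

By (b), the last assertion does not depend on the choice of $W$. We use \eqref{W} and its smooth counterparts $W_n$, which converge to $W$ weakly in every $L^p$. Solve $L_n^*(W_nv_n)=0$ in $B$ with $v_n=f$ on $\partial B$. This is a smooth equation for $v_n$ without zeroth-order term.

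Let $z\in\partial B$, and let $y\in\partial B_{r/2}(z)$ lie on the outer normal. Set
\[
g(x)=r^{-2}W_n(B_r(z))\,G^n_{B_r(z)}(y,x)/W_n(x),
\]
where $G^n_{B_r(z)}(y,x)$ is the Green function. Then $g=0$ on $\partial B_r(z)$, and $g\simeq1$ in $B_{r/4}(z)$ by (a). The Harnack inequality and the maximum principle give $g\le C$ outside $B_{r/3}(y)$, hence in $B\cap B_r(z)$. If $f\le a$ on $\partial B\cap B_r(z)$, comparison with a multiple of $1-g/C$ yields
\[
\sup_{B\cap B_{r/4}(z)}(v_n-a)_+\le(1-\kappa)\sup_{B\cap B_r(z)}(v_n-a)_+ .
\]
The same holds for $-v_n$. Together with (b), this makes the $v_n$ equicontinuous on $\overline B$, and any uniform limit solves the problem. Uniqueness follows from the Harnack inequality.
\end{proof}

Thus Brelot's axioms hold. We shall use the minimum principle, the pasting lemma, and Perron's theorem on saturated families \cite{Br}.

\subsection{Green function}

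For a finite measure $\sigma\ge0$ on $\overline{\cB'}$, define $P\sigma$ by
\[
\int_\cB W\,(P\sigma)\,\phi=\int G_\cB\phi\,d\sigma,\qquad\phi\in L^s(\cB),\quad d/2<s<d .
\]

\begin{lemma}\label{Lgreen}
In $\cB'\setminus\operatorname{supp}\sigma$, the function $P\sigma$ is a normalized solution, and
\[
P\sigma(x)\simeq\int K(x,z)\,d\sigma(z),\qquad K(x,z)=1+\int_{|x-z|}^{2R_0}\frac{t\,dt}{W(B_t(x))} .
\]
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be bounded and supported in a ball about $x$ of radius much smaller than $|x-z|$, with $\int W\phi=1$. Fix a small $r_0$, and put $r_j=2^{-j}r_0$ and $v_j=G_{B_{r_j}(x)}\phi$.

By Lemma \ref{Lquot}(a) and the maximum principle,
\[
v_j-v_{j+1}\simeq r_j^2/W(B_{r_j}(x))\quad\text{in }B_{r_{j+1}}(x),
\]
while $0\le v_j\le Cr_j^2/W(B_{r_j}(x))$ in $B_{r_j}(x)\setminus B_{r_{j+1}}(x)$. Summing gives $1+v_0(z)\simeq K(x,z)$, where $v_0$ is extended by zero.

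Let $\eta$ be a cutoff in $B_{3r_0/4}(x)$ equal to $1$ on $B_{r_0/2}(x)$. Then $L(G_\cB\phi-\eta v_0)$ is bounded in $L^s$, so $G_\cB\phi\le v_0+C$. Also $G_\cB\phi\ge v_0$, and the Harnack inequality gives $G_\cB\phi\ge\kappa$ on $\overline{\cB'}$. Hence $G_\cB\phi(z)\simeq K(x,z)$.

It follows that $P\sigma$ is locally bounded off the support of $\sigma$. Taking $\phi=L\eta$ with $\eta$ a test function shows that it is a normalized solution there. Shrinking the support of $\phi$ gives the estimate.
\end{proof}

\section{Potential and Capacity}\label{S4}

We now assume Condition \ref{C2} as well. The symbol $o(1)$ denotes a quantity that tends to zero with the largest radius involved, uniformly in the centers. It may depend on the parameter $\eps$ used below, whereas $C$ and $\kappa$ do not.

\subsection{Oscillation of $W$}

\begin{lemma}\label{Linc}
If $\dist(x,\partial\Omega)\le s<r$, then
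\[
\Big|\log\frac{W_{B_s(x)}}{W_{B_r(x)}}\Big|\le o(1)+C\int_s^r\omega_p(B_t(x))\frac{dt}t
\le o(1)+C\int_{B_r(x)}\frac{F(y)\,dy}{\max\{s,|x-y|\}^{d-1}} .
\]
\end{lemma}

\begin{proof}
Take $x=0$. Let $\varphi$ be a smooth radial probability density with sufficiently small support, and put
\[
\varphi_{M,t}(y)=t^{-d}(\det M)^{-1/2}\varphi(M^{-1/2}y/t),\qquad
M_t=\bA_{B_t},\qquad m(t)=\int W\varphi_{M_t,t}.
\]
By Lemma \ref{Lflat}, $m(t)=(1+o(1))W_{B_t}$.

Newton's theorem gives $\varphi_{M_t,t/2}-\varphi_{M_t,t}=\tr(M_tD^2\eta)$, where $\eta\in C_c^\infty(B_t)$ and $|D^j\eta|\le Ct^{2-d-j}$. We also have
\[
|\varphi_{M_{t/2},t/2}-\varphi_{M_t,t/2}|\le Ct^{-d}|M_{t/2}-M_t|.
\]
Since $\int WL\eta=0$, H\"older's inequality and Lemma \ref{Lflat} yield
\[
|m(t/2)-m(t)|\le C\omega_p(B_t)W_{B_t}.
\]
For $p=1$, use the bounds on $W$ instead. Divide by $m(t)$, sum over $t=2^{-j}r'\ge s$, and average over $r'\in[r/2,r]$ with respect to $dr'/r'$. This proves the first inequality. The second follows from Condition \ref{C2} and Fubini's theorem.
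\end{proof}

To treat all dimensions together, put
\[
\varrho(x,y)=|x-y|,\ \ \alpha=d-2\quad(d\ge3);\qquad
\varrho(x,y)=\frac1{\log(1/|x-y|)},\ \ \alpha=1\quad(d=2).
\]
By concavity, $\varrho$ is a metric on $\cB$, and $\Gamma(x-y)=\varrho(x,y)^{-\alpha}$. \emph{In the rest of this section and in Section \ref{S5}, radii and distances refer to $\varrho$.} The $\varrho$-ball $\sB_r(x)$ is a Euclidean ball of capacity $r^\alpha$. We write
\[
\delta(x)=\varrho(x,\partial\Omega),\qquad\psi(x,r)=\log W_{\sB_r(x)},\qquad
\gamma(x,r)=r+r^{-\alpha}\Capa(\overline\sB_r(x)\setminus\Omega).
\]
Thus $\log w(x)=\psi(x,\delta(x))$.

We now take $\tau(x;s,r)=\int_s^r\gamma(x,t)\,dt/t$. This differs from the Wiener integral over the same balls by at most $r$, which does not affect (i) or (ii). Note that $\gamma\le C$ and $\gamma(x,t)\le C\tau(x;t,2t)$.

By the Cauchy--Schwarz inequality and admissibility, the last integral in Lemma \ref{Linc} is $o(1)(r/s)^{\alpha/2}$ in terms of $\varrho$-radii. Lemma \ref{Lflat} allows us to move the center within the ball. Hence, for each fixed $N$,
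\begin{equation}\label{V}
\psi(x,t)-\psi(x',t')=o(1)
\end{equation}
whenever $t,t'\in[r/N,Nr]$, $\varrho(x,x')\le Nr$, $\delta(x)\le t$, and $\delta(x')\le t'$.

Iterating \eqref{V} gives $|\psi(x,t)-\psi(x,t')|\le C+\frac\alpha2\log(t'/t)$ for $\delta(x)\le t\le t'$. So Lemma \ref{Lgreen} takes the form
\begin{equation}\label{K}
P\sigma(x)\simeq\int\varrho(x,z)^{-\alpha}e^{-\psi(x,\varrho(x,z))}\,d\sigma(z),
\qquad x\in\Omega,\quad\operatorname{supp}\sigma\subset\overline{\cB'}\setminus\Omega .
\end{equation}

\subsection{Exceptional sets}

Write $U\sigma=\Gamma*\sigma$, and let $|\sigma|$ be the mass of $\sigma$. We recall some classical facts \cite{La}. A compact or open set $E\Subset\cB$ has an equilibrium measure $\mu_E$ of mass $\Capa E$, with $U\mu_E\le1$ everywhere and $U\mu_E=1$ a.e.\ on $E$. If $E$ is open, then $U\mu_E=1$ on all of $E$ and $\mu_E(E)=0$.

For an open set $O$ we have $\Capa O\le|\sigma|$ if $U\sigma\ge1$ on $O$. Also,
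\begin{equation}\label{I1}
\Capa O\le C\int_\cB g^2\qquad\text{if }\ \int_\cB\frac{g(y)\,dy}{|x-y|^{d-1}}\ge1\ \text{ for all }x\in O .
\end{equation}
To see this, integrate against $\mu_O$ and use $\int_\cB|x-y|^{1-d}|y-z|^{1-d}\,dy\le C\Gamma(x-z)$.

Let $\pi$ be a Borel map that sends each point to a nearest point of $\Omega^c$. If $x\in\Omega$ and $\varrho(x,z)\ge\delta(x)$, then $\varrho(x,\pi z)\le3\varrho(x,z)$. So, for open $O$, the image $\tilde\mu_O$ of $\mu_O$ under $\pi$ satisfies
\begin{equation}\label{push}
U\tilde\mu_O(x)\ge3^{-\alpha}\qquad\text{if }x\in\Omega\text{ and }\sB_{\delta(x)}(x)\subset O .
\end{equation}

Fix $y\in\partial\Omega$ and a small $r$. Put $R=r/8$ and $P_r\sigma=e^{\psi(y,r)}P\sigma$. For $x\in\Omega\cap\overline\sB_{2r}(y)$, let
\[
\xi(x)=\max\{|\psi(x,t)-\psi(x,R)|:\ \delta(x)\le t\le R\},
\]
with $\xi(x)=0$ if $\delta(x)>R$. By \eqref{V},
\begin{equation}\label{xi}
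|\psi(x,t)-\psi(y,r)|\le\xi(x)+o(1),\qquad\delta(x)\le t\le8r .
\end{equation}
Let $\sigma$ be supported in $\sB_{3r}(y)\setminus\Omega$, and let $x\in\Omega$. From \eqref{V}, \eqref{K}, and \eqref{xi} we get
\begin{align}
\kappa e^{-\xi}U\sigma\le P_r\sigma&\le Ce^{\xi}U\sigma&&\text{in }\Omega\cap\overline\sB_{2r}(y),\label{near}\\
P_r\sigma(x)&\simeq r^{-\alpha}|\sigma|&&\text{if }\varrho(x,y)\le8r,\ \varrho(x,\operatorname{supp}\sigma)\ge r/10,\label{mid}\\
P_r\sigma(x)&\le CN^{-\alpha/2}r^{-\alpha}|\sigma|&&\text{if }\varrho(x,y)\ge Nr\ge4r .\label{far}
\end{align}

Let $X$ be either the ball $\overline\sB_{2r}(y)$ or the \emph{shell} $\overline\sB_{2r}(y)\setminus\sB_r(y)$. For $0<\eps\le\frac12$ and $n\ge1$, define the open sets
\[
O_n(X)=\bigcup\big\{\sB_t(x):\ x\in X\cap\Omega,\ \delta(x)\le t\le R,\ |\psi(x,t)-\psi(x,R)|\ge n\eps\big\}.
\]
Put $\chi(y,r)=r^{-\alpha}\Capa O_1(\overline\sB_{2r}(y))$. Clearly $\chi\le C$.

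\begin{lemma}\label{Lexc}
If $r$ is small in terms of $\eps$, there are measures $\nu\le\sigma$, supported in $\Omega^c$ within distance $3r/8$ of $X$, such that
\[
r^{-\alpha}|\nu|\le o(1)\chi(y,r),\qquad r^{-\alpha}|\sigma|\le C\eps\gamma(y,2r)+o(1)\chi(y,r),
\]
and the following hold in $X\cap\Omega$:
\begin{align}
e^{\xi}&\le P_r\nu&&\text{where }\xi\ge2\eps,\label{nu}\\
\eps+\big|e^{\psi(y,r)}/w-1\big|&\le P_r\sigma&&\text{at all points sufficiently close to }\partial\Omega .\label{sigma}
\end{align}
\end{lemma}

\begin{proof}
Write $O_n=O_n(X)$, and let $\sB_t(x)$ be one of the balls defining $O_{n+1}$. By continuity there is $t'\in(t,R]$ with $|\psi(x,t')-\psi(x,R)|=n\eps$. Then $\sB_{t'}(x)\subset O_n$ and $|\psi(x,t)-\psi(x,t')|\ge\eps$. Lemma \ref{Linc} gives
\[
\int_{O_n}\frac{F(z)\,dz}{|x'-z|^{d-1}}\ge\kappa\eps\qquad\text{for all }x'\in\sB_t(x).
\]
By \eqref{I1} and admissibility,
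\[
\Capa O_{n+1}\le C\eps^{-2}\int_{O_n}F^2\le o(1)\Capa O_n,
\]
uniformly in $n$. Hence the measure
\[
\nu=C\sum_{n\ge2}e^{2(n+1)\eps}\tilde\mu_{O_n}
\]
has the stated mass. Each point of $\overline O_n$ is within $R$ of $X$ and within $2R$ of $\partial\Omega$, which gives the stated support. If $n\eps\le\xi(x)<(n+1)\eps$ with $n\ge2$, then $\sB_{\delta(x)}(x)\subset O_n$. So \eqref{nu} follows from \eqref{push} and \eqref{near}.

Next, choose an open set $O\supset X\setminus\Omega$, within distance $R$ of $X\setminus\Omega$, with $\Capa O\le(2r)^\alpha\gamma(y,2r)$. Put $\sigma=C\eps\tilde\mu_O+C\nu$. By compactness, $\sB_{\delta(x)}(x)\subset O$ whenever $x\in X\cap\Omega$ and $\delta(x)$ is small enough.

If $\xi(x)<2\eps$, the left side of \eqref{sigma} is at most $C\eps$ by \eqref{xi}, and $P_r\tilde\mu_O(x)\ge\kappa$ by \eqref{push} and \eqref{near}. Otherwise the left side is at most $Ce^{\xi(x)}$, and we use \eqref{nu}.
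\end{proof}

\begin{lemma}\label{Lcomp}
Let $Z\subset\partial\Omega$ be compact and let $V$ be a neighborhood of $Z$. There is a positive normalized solution $h_Z$ in $\Omega$ that is bounded outside $V$ and satisfies $wh_Z\ge1$ near $Z$.

Consequently, a normalized supersolution $H$ with $\liminf wH\ge0$ at every boundary point is nonnegative. Moreover, $\underline H_f\le\overline H_f$, and both are normalized solutions.
\end{lemma}

\begin{proof}
Cover $Z$ by finitely many small balls $\sB_{2r}(y)$. Add the corresponding functions $e^{-\psi(y,r)}(1+P_r\sigma)$ from \eqref{sigma}, with $\eps=\frac12$. This gives $h_Z$.

For every $t>0$, the function $H+th_{\partial\Omega}$ is nonnegative near $\partial\Omega$, hence everywhere. Thus $H\ge0$. The upper functions form a saturated family that contains $\|f\|_\infty h_{\partial\Omega}$ and is bounded below by $-\|f\|_\infty h_{\partial\Omega}$. The remaining assertions follow.
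\end{proof}

For the last lemma of this section, put $U_t\sigma(x)=\int\max\{t,\varrho(x,z)\}^{-\alpha}\,d\sigma(z)$. Averaging $\Gamma$ over a ball and using the triangle inequality gives
\begin{equation}\label{avg}
\fint_{\sB_t(x)}U\sigma\le CU_t\sigma(x)\le C\inf_{\sB_t(x)}U\sigma .
\end{equation}

\begin{lemma}\label{Lavg}
Let $\delta(x)\le t\le r$, with $r$ small, and suppose that $|\psi(x,t')-\psi(x,t)|\le2$ for $t\le t'\le r$. Let $\sigma$ be supported in $\sB_{4r}(x)\setminus\Omega$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $U_t\mu_E(x)\ge\kappa$ for every compact $E\supset\overline\sB_t(x)\setminus\Omega$. In particular, $\gamma(x,t)\ge\kappa$.
\item[(b)] There is $x'\in\Omega\cap\sB_t(x)$ with
\[
\log w(x')=\psi(x,t)+o(1),\qquad w(x')P\sigma(x')\le CU_t\sigma(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Omega^c$ occupies at least half of the volume of $\sB_t(x)$, then \eqref{avg} gives (a).

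Otherwise, apply Lemma \ref{Lflat} and the weak $(1,1)$ maximal inequality on the Euclidean double of $\sB_t(x)$. We obtain a subset of $\Omega\cap\sB_t(x)$, of at least a quarter of the volume, on which $\psi(x',t')=\psi(x,t)+o(1)$ for all $t'\le t$.

For such $x'$ we have $\delta(x')\le2t$. So \eqref{V} gives $\log w(x')=\psi(x,t)+o(1)$, and $|\psi(x',t')-\psi(x,t)|\le3$ for $\delta(x')\le t'\le5r$. Therefore $w(x')P\sigma(x')\le CU\sigma(x')$ by \eqref{K}. Averaging over this subset and using \eqref{avg} gives (b).
\end{proof}

\section{Wiener criterion}\label{S5}

Throughout this section $y$ is a boundary point close to $x_0$ and all radii are small, depending on $\eps$. Condition (ii) reads
\[
|\psi(y,s)-\psi(y,r)|\le\eps\big(1+\tau(y;s,r)\big).
\]

\begin{lemma}\label{Lchi}
If {\rm(ii)} holds, then $\chi(y,r)\le C\gamma(y,4r)$.
\end{lemma}

\begin{proof}
Let $E=\overline\sB_{4r}(y)\setminus\Omega$. The classical Wiener--Maz'ya estimate (see \cite[Chapter 6]{HKM}) states that
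\[
1-U\mu_E\le Ce^{-\kappa\tau(z;s,s')}\quad\text{in }\sB_s(z),\qquad\text{if }s<s'\text{ and }\sB_{s'}(z)\subset\sB_{4r}(y).
\]
In the plane it is usually stated with relative capacities, which dominate a multiple of ours. Fix $T\ge1$ with $Ce^{-\kappa T}\le\frac12$.

Let $\sB_t(x)$ be a ball defining $O_1(\overline\sB_{2r}(y))$, and let $z$ be a boundary point nearest to $x$. By \eqref{V}, $|\psi(z,2t)-\psi(z,2R)|\ge\eps/2$. Condition (ii), with $\eps/(4T)$ in place of $\eps$, gives $\tau(z;2t,2R)\ge T$. Hence $U\mu_E\ge\frac12$ on $\sB_{2t}(z)\supset\sB_t(x)$. It follows that $\Capa O_1\le2\Capa E$.
\end{proof}

\begin{lemma}\label{Lbar}
Suppose that {\rm(ii)} holds. There is $\kappa_0>0$ such that, for $s<r$, some normalized supersolution $\Theta$ in $\Omega$ satisfies
\[
0\le\Theta\le1,\qquad\Theta=1\ \text{ outside }\sB_r(y),\qquad
\Theta\le Ce^{-\kappa_0\tau(y;s,r)}\ \text{ in }\Omega\cap\overline\sB_s(y).
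\]
\end{lemma}

\begin{proof}
Consider first a single radius $t$. Let $\mu$ be the equilibrium measure of $\overline\sB_t(y)\setminus\Omega$, and put $m=t^{-\alpha}|\mu|=\gamma(y,t)-t$. Take $\nu$ from Lemma \ref{Lexc} with $X=\overline\sB_{2t}(y)$ and $\eps=\frac12$.

By \eqref{near}--\eqref{far} and \eqref{nu}, the normalized solution $g=C^{-1}P_t\mu-P_t\nu$ is at most $1$ in $\Omega$. By \eqref{mid} and Lemma \ref{Lchi},
\[
g\ge2\kappa_1m-o(1)\gamma(y,4t)\qquad\text{in }\Omega\cap\overline\sB_{5t}(y)\setminus\sB_{4t}(y),
\]
for some $\kappa_1\in(0,1)$. By \eqref{far}, $g\le\kappa_1m$ outside $\sB_{Nt}(y)$ for a fixed $N>5$.

Put $\theta(t)=\kappa_1m-\frac{\kappa_1}2\gamma(y,4t)$. The function $g_1=1+\kappa_1m-g$ is nonnegative. It is at least $1$ outside $\sB_{Nt}(y)$, and at most $1-\theta(t)$ in the annulus above. If $\theta(t)>0$, define
\[
\Theta_t=\min\{g_1,1-\theta(t)\}\ \text{ in }\sB_{5t}(y),\qquad
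\Theta_t=\min\{g_1,1\}\ \text{ outside }\overline\sB_{4t}(y).
\]
The two formulas agree where both apply. If $\theta(t)\le0$, put $\Theta_t=1$. In either case $\Theta_t$ is a normalized supersolution. It equals $1$ outside $\sB_{Nt}(y)$ and is at most $1-\theta(t)_+$ in $\sB_{5t}(y)$.

We have $\int_s^{r/N}\theta(t)\,dt/t\ge\kappa\tau(y;s,r)-C$. By averaging, there is a sequence $t_i=N^{-i}t_0$, with $t_0\le r/N$, such that
\[
\sum_{t_i\ge s}\theta(t_i)\ge\kappa_0\tau(y;s,r)-C.
\]
Start with $\Theta=\Theta_{t_0}$. If $\Theta\le M$ in $\sB_{5t_i}(y)$, replace it there by $\min\{\Theta,M\Theta_{t_{i+1}}\}$. This changes nothing outside $\sB_{t_i}(y)$, and it improves the bound in $\sB_{5t_{i+1}}(y)$ by the factor $1-\theta(t_{i+1})_+$. Finitely many steps complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{(Sufficiency)}
Assume (i) and (ii), and let $|f|\le1$. Fix $\eps\le\min\{\kappa_0/2,1/2\}$. Choose $\rho$ so small that (ii) and the preceding lemmas apply in $\sB_{100\rho}(x_0)$, and that $|f-f(x_0)|\le\eps$ there.

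Let $x\in\Omega$ be very close to $x_0$, and let $y$ be a nearest boundary point. Put
\[
r_j=2^j\delta(x),\qquad\psi_j=\psi(y,r_j),\qquad\tau_j=\tau(y;r_0,r_j),
\]
and choose $J$ with $\rho\le r_J<2\rho$. Let $X_0=\overline\sB_{2r_0}(y)$, and for $1\le j\le J$ let $X_j$ be the shell at radius $r_j$. Let $\sigma_j$ be given by Lemma \ref{Lexc}, and put $Q_j=P_{r_j}\sigma_j$. By Lemma \ref{Lchi},
\[
r_j^{-\alpha}|\sigma_j|\le C\eps\gamma(y,4r_j).
\]

By (ii) and \eqref{V}, $|\psi_j-\log w(x)|\le\eps(2+\tau_j)$. Suppose that $x'\in X_j\cap\Omega$ is close enough to a point $z\in\partial\Omega$. With $a_j=w(x)e^{-\psi_j}$, inequality \eqref{sigma} gives
\begin{equation}\label{err}
\Big|f(z)\frac{w(x)}{w(x')}-f(x_0)\Big|
\le\eps+|a_j-1|+a_j\Big|\frac{e^{\psi_j}}{w(x')}-1\Big|
\le C(1+\tau_j)e^{\eps\tau_j}Q_j(x').
\end{equation}

For $j\ge4$, estimate \eqref{mid} gives $Q_j\le M_j:=C\eps\gamma(y,4r_j)$ in $\Omega\cap\sB_{r_j/4}(y)$. In this ball, replace $Q_j$ by $\min\{Q_j,M_j\Theta\}$, where $\Theta$ is given by Lemma \ref{Lbar} for the radii $r_0$ and $r_j/8$. The resulting supersolution $\tilde Q_j$ equals $Q_j$ on $X_j$, and
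\[
\tilde Q_j(x)\le C\eps\gamma(y,4r_j)e^{-\kappa_0\tau_j}.
\]
For $j\le3$, put $\tilde Q_j=Q_j$. The same bound then follows directly from \eqref{mid}.

Near $Z=\partial\Omega\setminus\sB_\rho(x_0)$, the left side of \eqref{err} is at most $Q=1+w(x)h_Z$. By Lemma \ref{Lcomp}, we may take $h_Z$ bounded in $\sB_{\rho/2}(x_0)$. Modify $Q$ in $\sB_{\rho/4}(y)$ in the same way. Since $w(x)\le C_\rho e^{\eps\tau_J}$, we obtain a supersolution $\tilde Q$ with
\[
\tilde Q(x)\le C_\rho(1+w(x))e^{-\kappa_0\tau_J}\le C_\rho e^{-\kappa_0\tau_J/2}.
\]

Now put
\[
H=\tilde Q+C\sum_{j=0}^J(1+\tau_j)e^{\eps\tau_j}\tilde Q_j .
\]
This function dominates the left side of \eqref{err} near every boundary point $z$. So $(f(x_0)+H)/w(x)$ is an upper function for $f$, and $(-f(x_0)+H)/w(x)$ is one for $-f$. Hence $w(x)\overline H_f(x)$ and $w(x)\underline H_f(x)$ both differ from $f(x_0)$ by at most $H(x)$.

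Since $\gamma(y,4r_j)\le C(\tau_{j+3}-\tau_{j+2})$ and $\tau_{j+3}\le\tau_j+C$, we have
\[
H(x)\le C_\rho e^{-\kappa_0\tau_J/2}+C\eps\int_0^\infty(1+t)e^{-\kappa_0t/2}\,dt .
\]
Finally, $\sB_{t/2}(x_0)\subset\sB_t(y)$ for $t\ge2\varrho(y,x_0)$, so (i) implies that $\tau_J\to\infty$ as $x\to x_0$. As $\eps$ is arbitrary, $x_0$ is regular.

\medskip\noindent
\textbf{(Necessity of (ii))}
We use only that some normalized solution $v$ satisfies $wv\to1$ at $x_0$; for a regular point, take $v=\overline H_1$. Fix $\eps\le\frac12$, and work in a neighborhood of $x_0$ in which $|wv-1|\le\eps/100$. For given $y$ and $r$, put
\[
g=e^{\psi(y,r)}/w-1,\qquad V=e^{\psi(y,r)}v-1 .
\]
Then $|V|\le\eps/100+2|g|$ and $|g|\le\eps/50+2|V|$.

\emph{Step 1.} Let $\sigma$ be supported in $\sB_{3r}(y)\setminus\Omega$, and suppose that $|g|\le P_r\sigma$ at the points of $\Omega\cap\overline\sB_{2r}(y)$ close to $\partial\Omega$. Let $x\in\Omega\cap\overline\sB_{r/8}(y)$ and $\delta(x)\le t\le r/16$ satisfy
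\begin{equation}\label{dev}
|\psi(x,t)-\psi(y,r)|\ge\eps/2,\qquad|\psi(x,t')-\psi(y,r)|\le2\eps\quad(t\le t'\le r).
\end{equation}
We claim that either Lemma \ref{Lavg}(a) holds or $U_t\sigma(x)\ge\kappa\eps$.

Apply Lemma \ref{Lexc} to the shell, with $\eps/200$ in place of $\eps$, and call the first measure $\nu'$. By \eqref{xi} and \eqref{nu}, $|g|\le3\eps/200+CP_r\nu'$ in the shell. The maximum principle in $\Omega\cap\sB_{3r/2}(y)$ gives
\[
|V|\le\eps/25+2P_r\sigma+CP_r\nu' .
\]
By \eqref{mid}, $P_r\nu'=o(1)$ in $\sB_{r/4}(y)$. Thus $|g|\le\eps/5+4P_r\sigma$ in $\Omega\cap\sB_{r/4}(y)$.

If Lemma \ref{Lavg}(b) holds, the point $x'$ lies in this ball, and $|g(x')|\ge\eps/3$ by \eqref{dev}. Hence $\eps/30\le P_r\sigma(x')\le CU_t\sigma(x)$. This proves the claim.

\emph{Step 2.} We estimate $\chi$. Take $\sigma$ from Lemma \ref{Lexc} with $X=\overline\sB_{2r}(y)$, and let $E=X\setminus\Omega$.

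Each ball in the definition of $\chi(y,r/16)$ lies in a concentric ball $\sB_t(x)$, where $t\le r/128$ is the largest radius with $|\psi(x,t)-\psi(x,r/128)|=\eps$. By \eqref{V}, this ball satisfies \eqref{dev}. Step 1 and \eqref{avg} show that $U(\mu_E+\eps^{-1}\sigma)\ge\kappa$ on it. Therefore
\[
\chi(y,r/16)\le C\gamma(y,2r)+o(1)\chi(y,r).
\]
Put $r_j=2^{-j}r$. Summing this inequality, absorbing the last term, and using $\chi\le C$, we get
\begin{equation}\label{sumchi}
\sum_{j=0}^J\chi(y,r_j)\le C+C\sum_{j=0}^J\gamma(y,2r_j)\qquad\text{for every }J .
\end{equation}

\emph{Step 3.} Suppose that
\begin{equation}\label{stretch}
|\psi(y,s)-\psi(y,r)|=\eps,\qquad|\psi(y,t)-\psi(y,r)|\le\eps\quad(s\le t\le r).
\end{equation}
By \eqref{V}, $s\le r/16$. We claim that $\tau(y;s,4r)\ge\kappa$.

Choose $J$ with $r_J\le s<2r_J$. Let $X_j$ be the shell at radius $r_j$ for $j<J$, and let $X_J=\overline\sB_{2r_J}(y)$. Let $\sigma_j$ be the corresponding measures. Since $|\psi(y,r_j)-\psi(y,r)|\le2\eps$, inequality \eqref{sigma} shows that $\sigma=C\sum_j\sigma_j$ satisfies the hypothesis of Step 1.

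Apply Step 1 with $t=s$ and a point $x\in\Omega\cap\sB_{s/100}(y)$. In the first alternative, $\gamma(y,2s)\ge\kappa$, and the claim follows. In the second, \eqref{sumchi} gives
\[
\kappa\eps\le C\sum_{j=0}^Jr_j^{-\alpha}|\sigma_j|\le C\eps\sum_{j=0}^J\gamma(y,2r_j)+o(1),
\]
and the claim follows again.

Now let $s<r$ be arbitrary, and put $n=\lfloor|\psi(y,s)-\psi(y,r)|/\eps\rfloor$. By continuity, $[s,r]$ contains $n$ consecutive intervals $[s_i,s_{i-1}]$ satisfying \eqref{stretch}. No point lies in more than two of the intervals $(s_i,4s_{i-1})$. Thus $\kappa n\le2\tau(y;s,4r)$, and
\[
|\psi(y,s)-\psi(y,r)|\le C\eps\big(1+\tau(y;s,r)\big).
\]
Since $C$ does not depend on $\eps$, this is (ii).

\medskip\noindent
\textbf{(Necessity of (i))}
Suppose that (ii) holds and (i) fails. Then $\psi(x_0,\cdot)$ oscillates by at most $1$ on a small interval $(0,r]$, and $\gamma(x_0,t)\to0$ as $t\to0$.

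Take $\eps=\frac12$ and $r_j=2^{-j}r$. Let $\sigma_j$ be the measure for the shell about $x_0$ at radius $r_j$, and put $\sigma=\sum_{j\ge0}\sigma_j$. By \eqref{sigma}, $3wP\sigma\ge1$ near each point of $\partial\Omega\cap\sB_{2r}(x_0)\setminus\{x_0\}$.

Let $\mu_0$ be the unit mass at $x_0$, and let $x\in\Omega$ lie in the $j$th shell. If $\xi(x)\ge2\eps$, then $3wP\sigma(x)\ge1$ by \eqref{xi} and \eqref{nu}. Otherwise $wP\mu_0(x)\ge\kappa r_j^{-\alpha}$ by \eqref{K}.

Choose $f$ supported in $\sB_r(x_0)$ with $0\le f\le1=f(x_0)$. We have shown that $3P\sigma+\theta P\mu_0$ is an upper function for every $\theta>0$. Hence $\overline H_f\le3P\sigma$.

For small $t$, alternative (a) of Lemma \ref{Lavg} fails at $x_0$. So there are points $x'\to x_0$ with
\[
w(x')\overline H_f(x')\le C\sum_jr_j^{-\alpha}|\sigma_j|\le C\tau(x_0;0,8r),
\]
where we used Lemma \ref{Lchi}. The right side is less than $\frac12$ when $r$ is small. Therefore $x_0$ is not regular.
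\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Uniqueness follows from Lemma \ref{Lcomp}. If every point is regular, then $W\overline H_f$ solves \eqref{DP}. Conversely, if $u$ solves \eqref{DP}, then $\pm u/W$ is an upper function for $\pm f$. Hence $u/W=\overline H_f=\underline H_f$, and solvability for all $f$ makes every point regular. Now apply Theorem \ref{T1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1}]
If $F=0$, Lemma \ref{Linc} shows that the left side of (ii) is $o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor2}]
Under (c) we have $\tau(z;s,r)\ge\kappa\log(r/s)$. This gives (i), and together with \eqref{V} it gives (ii). So (c) implies (a), and (a) clearly implies (b).

Suppose that (c) fails. Then there are $z_j\in\partial\Omega$ and $s_j<r_j$ with $\tau(z_j;s_j,r_j)\le1$, $r_j\le4^{-j}s_{j-1}$, and $r_j/s_j$ as large as we wish. Let $\phi_j$ be the logarithmic cutoff equal to $1$ on $B_{s_j}(z_j)$ and to $0$ outside $B_{r_j}(z_j)$. We may arrange that $\|D\phi_j\|_{L^d}\le2^{-j}$.

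Put $\phi=\sum\phi_j$ and $\bb=D\phi\in L^d$. By Trudinger's inequality, $W=e^\phi$ is a solution. The sum $\sum_{i<j}\phi_i$ oscillates by $o(1)$ on $B_{2r_j}(z_j)$, while $\sum_{i>j}\phi_i$ is supported on a set of measure $o(s_j^d)$. So Lemma \ref{Lflat} gives
\[
\psi(z_j,s_j)-\psi(z_j,2r_j)\to1.
\]
Thus (ii) fails at any limit point of $(z_j)$, and (b) fails by Theorem \ref{T2}.
\end{proof}

\section{Counterexamples}\label{S6}

\begin{proof}[Proof of Theorem \ref{T3}]
Normalize $\omega(1)=1$, and fix a small $\theta>0$. If $N\le\kappa\theta^{-d}$, we can place in $B_{1/8}$ a pattern of $N$ balls of radius $\theta$, with disjoint closures, whose centers have barycenter $0$.

Start with $\mathcal G_0=\{B_1\}$. Obtain $\mathcal G_{k+1}$ by placing a scaled pattern of $N_k$ \emph{children} in each ball of $\mathcal G_k$. Let $n_k=\#\mathcal G_k$, and let $E$ be the limit set. We take $\Omega=B_{1/6}\setminus E$ and $\cB=B_{3/4}$. Note that $\sum_k\omega(\theta^k)=\infty$.

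\medskip\noindent
(a) Take $N_k=N$ with $\theta^{2-d}<N<\theta^{s-d}$. Then $E$ is Ahlfors regular of dimension greater than $d-2$, so $\Omega$ satisfies the density condition of Corollary \ref{Cor2}(c).

Choose $\eta\in C_c^\infty(B_1)$ equal to $|x|^2/(2d-2)$ on $B_{1/2}$. The matrix $T=(\Delta\eta)I-D^2\eta$ is divergence free and equals $I$ on $B_{1/2}$. Put
\[
\epsilon_k=\kappa\omega(\theta^k),\qquad m_k=\prod_{i<k}(1+\epsilon_i),
\]
and
\[
M=I+\sum_km_k\epsilon_k\sum_{B_{\theta^k}(a)\in\mathcal G_k}T\Big(\frac{x-a}{\theta^k}\Big).
\]
Since $m_k=e^{o(k)}$ and $N\theta^d<1$, the series converges in every $L^p_{\rm loc}$. Hence $\dv M=0$.

On a ball of $\mathcal G_k$ with its children removed, $M=m_k(I+\epsilon_kT)$, with $T$ rescaled to that ball. Put $W=\tr M/d$ and $\bA=M/W$, with $\bA=I$ on $E$. Then $W$ is a positive solution, and $W\to\infty$ at $E$ because $m_k\to\infty$.

Lemma \ref{Lflat} gives $|\psi(z,t)-\psi(z,r)|\le o(1)(1+\log(r/t))$. So the density condition implies (i) and (ii) at every boundary point.

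Suppose that $u$ solves \eqref{DP} with $f=1$ on $E$ and $f=0$ on $\partial B_{1/6}$. Since $w\to\infty$ at $E$, the normalized solution $u/W$ tends to zero at every boundary point. Then $u=0$, a contradiction.

\medskip\noindent
(b) Let $N=\lceil\theta^{1-d}\rceil$ and $\epsilon_k=\theta^{k(2-d)}/n_k$. Choose $N_k=1$ if this gives $\epsilon_{k+1}\le\omega(\theta^{k+1})$, and choose $N_k=N$ otherwise. Since $\theta\omega(t)\le\omega(\theta t)$, induction yields
\[
\omega(\theta^k)/N\le\epsilon_k\le\omega(\theta^k).
\]
Let $\mu$ be the probability measure on $E$ that gives equal mass to the balls of each generation. On the balls of $\mathcal G_k$ we have $U\mu\ge\kappa\sum_{i<k}\epsilon_i$. So $U\mu\to\infty$ at $E$, and $\Capa E=0$.

Let $\beta$ be a smooth radial probability density supported in $\{3/4<|x|<1\}$, and let $\beta_B$ be its rescaling to a ball $B$. For $B\in\mathcal G_k$ with children $B'$, the function $\beta_B-N_k^{-1}\sum\beta_{B'}$ is orthogonal to affine functions. It is supported in the connected open set $B\setminus\bigcup\frac12\overline{B'}$. It therefore equals $\dv^2T_B$, where $T_B$ is smooth, symmetric, and compactly supported in that set. To see this, solve the divergence equation twice with compact support and symmetrize.

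Only two patterns occur, so $|D^jT_B|\le C\theta^{k(2-d-j)}$. For a small constant $a>0$, put
\[
\bA=I+a\sum_kn_k^{-1}\sum_{B\in\mathcal G_k}T_B .
\]
The double divergences telescope, and $\dv^2\bA=-a\mu$ in $\cB$.

Define $W$ by $\int W\phi=\int\phi-a\int G_\cB\phi\,d\mu$. Since $\bA$ is smooth near $\partial\cB$, integration by parts shows that
\[
\int W\phi=-\int_{\partial\cB}\bA D(G_\cB\phi)\cdot{\rm n}\,dS .
\]
Thus $W$ is a nonzero solution with $0\le W\le1$, and $1/W=1+aP\mu$ off $E$. Because $W\le1$, Lemma \ref{Lgreen} gives $P\mu\ge\kappa U\mu$. Hence $W\to0$ at $E$.

Given $f$, extend $P$ linearly to signed measures and put $u_1=aWP(f\mu)$. For $z\in E$ and $\eps>0$, splitting $\mu$ into its parts near and far from $z$ gives
\[
|u_1-f(z)(1-W)|\le aWP(|f-f(z)|\mu)\le\eps+C_\eps W\qquad\text{near }z .
\]
So $u_1\to f(z)$ at $z$. Let $v$ be the normalized solution in $B_{1/6}$ with boundary values $(f-u_1)/W$. Then $u_1+Wv\in C(\overline\Omega)$ solves \eqref{DP}. In $\Omega$ the coefficients are smooth and $L^*1=0$, so uniqueness follows from the classical maximum principle.

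\medskip
It remains to check \eqref{mod}. In both examples $\bA-I=\sum_k\bA_k$, where $\bA_k$ is smooth and supported in the balls of $\mathcal G_k$, and
\[
|\bA_k|+\theta^k|D\bA_k|\le C\omega(\theta^k).
\]
Each point lies in the supports of at most two terms. The first bound in \eqref{mod} follows from the concavity of $\omega$.

For the second, let $\theta^{j+1}<r\le\theta^j$. A ball of radius $r$ meets at most $Cn_k/n_j$ balls of $\mathcal G_k$ for $k\ge j$. Hence
\[
\int_{B_r(x)}|D\bA|^s\le C\omega(r)^sr^{d-s}+C\sum_{k\ge j}\frac{n_k}{n_j}\,\omega(\theta^k)^s\theta^{k(d-s)} .
\]
In (a), the sum is at most $C\omega(r)^sr^{d-s}$ because $N\theta^{d-s}<1$. In (b), the same bound follows from
\[
n_k/n_j\le C\theta^{(k-j)(2-d)}\omega(\theta^j)/\omega(\theta^k)
\]
and $1<s<2$.
\end{proof}

\end{document}
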